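\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\om}{\omega}
\newcommand{\vth}{\vartheta}

\newtheorem{theor}{Theorem}
\newtheorem{predl}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Commutativity of elliptic spin Macdonald-Ruijsenaars}

\vspace{3mm}

{\Large\bf operators from permutation symmetry}

\vspace{6mm}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Matushko and Zotov that the spin Macdonald-Ruijsenaars operators built from the elliptic ${\rm GL}_M$ Baxter-Belavin $R$-matrix commute, and of the equivalent $R$-matrix identities. The operators are invariant under an action of the symmetric group. Invariance under a single transposition cancels the poles of their commutator in pairs, and Liouville's theorem completes the argument. No residue of a product of $R$-matrices has to be evaluated. The associative Yang-Baxter equation is not used, and the quantum one enters only as the braid relation.
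\end{abstract}

{\small\tableofcontents}

\subsection*{\underline{Main notations:}}

{\small
$N$ -- number of variables $z=(z_1,\dots,z_N)$ and of tensor components in $\mH=(\mC^M)^{\otimes N}$;

$\Gamma=\mZ\oplus\mZ\tau$ -- period lattice, ${\rm Im}\,\tau>0$; the parameters are $\hbar\notin\Gamma$ and $\eta\neq0$;

$\phi(u)=\phi(\hbar,u)$ -- Kronecker function (\ref{kron});

$I^c$ and $e_I\in\{0,1\}^N$ -- complement and indicator vector of $I\subset\{1,\dots,N\}$;

$p_i$ -- the shift $z_i\to z_i-\eta$; also $\bp_I=\prod_{i\in I}p_i$ and $p^\mu=p_1^{\mu_1}\cdots p_N^{\mu_N}$;

$(I,J)$ -- the product of $\phi(z_i-z_j)$ over $i\in I$, $j\in J$;

$P_{ij}$ -- the matrix exchanging the tensor components $i$ and $j$.
}

\section{Introduction}

Ruijsenaars \cite{Ruij} proved that the difference operators
\begin{equation}\label{scalar}
D_k=\sum_{|I|=k}(I^c,I)\,\bp_I\,,\qquad k=1,\dots,N\,,
\end{equation}
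commute. They are elliptic analogues of the Macdonald operators \cite{Macd}. Trigonometric spin versions were studied by Uglov \cite{Uglov} and by Lamers, Pasquier and Serban \cite{LPS}. Matushko and Zotov \cite{MZ} constructed an elliptic spin version and proved its commutativity. Their theorem underlies the integrability of a family of long-range spin chains \cite{MZ2,KL}.

\paragraph{The $R$-matrix.}
Let $R(u)\in{\rm End}(\mC^M\otimes\mC^M)$ be the Baxter-Belavin $R$-matrix (\ref{BB}), and put $\bar R(u)=R(u)/\phi(u)$. We use four standard properties of it. The first two are the quantum Yang-Baxter equation and unitarity \cite{Baxter,Belavin,RT} (see \cite{LOZ} for the unitarity factor):
\begin{equation}\label{QYB}
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u)\,,
\end{equation}
\begin{equation}\label{unit}
\bar R_{12}(u)\bar R_{21}(-u)={\rm Id}\,.
\end{equation}
The other two are checked in the Appendix. The poles of $R(u)$ are simple and lie in $\Gamma$, and
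\begin{equation}\label{reg}
\bar R_{12}(0)=P_{12}\,.
\end{equation}
Finally, for $\om=m_1+m_2\tau\in\Gamma$ there is an invertible $M\times M$ matrix $U=U_\om$, equal to $1$ for $\om\in M\Gamma$, such that
\begin{equation}\label{per}
R(u+\om)=e^{-2\pi\imath m_2\hbar/M}\,(U^{-1}\otimes1)R(u)(U\otimes1)\,,\qquad [R(u),U\otimes U]=0\,.
\end{equation}

\paragraph{Spin operators.}
Write $R_{ij}=R_{ij}(z_i-z_j)$ and $R^-_{ij}=R_{ij}(z_i-z_j-\eta)$. For disjoint subsets $I,J$ consider three products over $i\in I$, $j\in J$:
\[
\mR_{I,J}=\prod_{i<j}R_{ij}\,,\qquad \mR'_{I,J}=\prod_{i>j}R_{ij}\,,\qquad \bR_{I,J}=\prod_{{\rm all}\ i,j}R_{ij}\,.
\]
All three are ordered by the same rule:
\begin{equation}\label{order}
R_{ij}\ \hbox{stands to the left of}\ R_{ij'}\ \hbox{if}\ j<j',\ \hbox{and to the left of}\ R_{i'j}\ \hbox{if}\ i>i'.
\end{equation}
Factors with no common index commute, so this rule determines the products. A bar or a superscript ``$-$'' on a product means that each $R_{ij}$ is replaced by $\bar R_{ij}$ or $R^-_{ij}$. The operators of \cite{MZ} act on meromorphic $\mH$-valued functions and are given by
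\begin{equation}\label{Dk}
\mD_k=\sum_{|I|=k}d_I\,,\qquad d_I=(I^c,I)\,\bar\mR_{I^c,I}\,\bp_I\,\bar\mR'_{I,I^c}\,.
\end{equation}
For $M=1$ they reduce to (\ref{scalar}). For $0\le k\le N$ define also
\begin{equation}\label{F}
\mF(k,N)=\sum_{|I|=k}\big(\mF_I-\mF_{I^c}\big)\,,\qquad \mF_I=\mR_{I^c,I}\,\bR^-_{I,I^c}\,\mR'_{I^c,I}\,.
\end{equation}
In \cite{MZ} the terms $\mF_I$ and $\mF_{I^c}$ are denoted by $\mF^-_{i_1,\dots,i_k}$ and $\mF^+_{i_1,\dots,i_k}$. Note that $\mF(0,N)=\mF(N,N)=0$.

\paragraph{Purpose of the paper} is to give a short proof of the two main results of \cite{MZ}. We state the first in its precise form, which is Theorem 3 there.

\begin{theor}\label{th1}
Let $R(u)$ be any meromorphic solution of (\ref{QYB}) and (\ref{unit}). The operators $\mD_1,\dots,\mD_N$ commute if and only if $\mF(k,n)=0$ for all $0\le k\le n\le N$.
\end{theor}

\begin{theor}\label{th2}
For the Baxter-Belavin $R$-matrix, $\mF(k,N)=0$ for all $M$, $N$ and $k$. Hence $[\mD_k,\mD_l]=0$ for all $k,l$.
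\end{theor}

The proof in \cite{MZ} derives the identities by rearranging products of $R$-matrices. It settles $k=1$ by a higher-order form of the associative Yang-Baxter equation \cite{Pol}. It then computes the residue of every term of $\mF(k,N)$ at every pole $z_a-z_b=\eta$ through a further long rearrangement. Chalykh and Matushko \cite{CM} treat the differential analogue by $R$-matrix Dunkl operators and announce an extension of that method to (\ref{Dk}). We are not aware of a published version of this extension, or of any proof other than that of \cite{MZ}.

Two ingredients of our proof come from earlier work. The symmetric group action is the one used in \cite{MZ}, following \cite{Uglov,LPS}, to construct the operators; see also \cite{KL}. The plan of removing the poles by induction and then applying Liouville's theorem is that of \cite{Ruij,MZ}. The new point is to apply the symmetry to the commutator itself. This yields Theorem \ref{th1} in a few lines and replaces the residue computation by a two-term cancellation (Proposition \ref{prop}). The cancellation is a matrix form of the one which makes the Macdonald operators preserve symmetric polynomials. It is in the spirit of the residue conditions of Ginzburg, Kapranov and Vasserot \cite{GKV} and of Rains \cite{Rains}. No result of these papers is assumed below.

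\paragraph{The paper is organized as follows.} Section \ref{sect2} describes the symmetry. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{sect3} and \ref{sect4}. Section \ref{sect5} comments on degenerate $R$-matrices, and the Appendix contains the elliptic definitions.

\section{Symmetry of spin operators}\label{sect2}

In this section and the next, only (\ref{QYB}) and (\ref{unit}) are assumed. We first note that
\begin{equation}\label{rules}
\bR_{I,J}=\mR'_{I,J}\,\mR_{I,J}\,,\qquad \bar\mR'_{J,I}=\bar\mR_{I,J}^{-1}\,.
\end{equation}
Indeed, in each equality both sides consist of the same factors (recall that $\bar R_{ij}^{-1}=\bar R_{ji}$), and both obey (\ref{order}).

For $w\in S_N$ let $\hat w$ permute the variables and the tensor components simultaneously, so that $\hat wR_{ij}\hat w^{-1}=R_{w(i)w(j)}$ and $\hat wp_i\hat w^{-1}=p_{w(i)}$. For the transposition $s_i=(i,i+1)$ put
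\begin{equation}\label{sigma}
\sigma_i=\bar R_{i,i+1}\,\hat s_i\,.
\end{equation}
Unitarity says that $\sigma_i^2=1$, and (\ref{QYB}) says that $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$. Clearly $\sigma_i$ and $\sigma_j$ commute for $|i-j|>1$. We thus obtain a representation
\[
w\mapsto\sigma_w=G_w\,\hat w
\]
of $S_N$. Here $G_w$ is a product of matrices $\bar R_{ij}$, so it is invertible and independent of $\eta$.

Let $K=\{1,\dots,k\}$. For $|I|=k$ let $w_I$ be the permutation that maps $K$ onto $I$ and is increasing on $K$ and on $K^c$.

\begin{lemma}\label{lem1}
We have $\sigma_{w_I}=\bar\mR_{I^c,I}\,\hat w_I$, and for every $w\in S_N$
\begin{equation}\label{cov}
\sigma_w\,d_I\,\sigma_w^{-1}=d_{w(I)}\,.
\end{equation}
\end{lemma}
\begin{proof}
The first formula is trivial for $I=K$. Every $I$ is reached from $K$ by steps $I\to J=s_i(I)$ with $i\in I$, $i+1\notin I$. For such a step
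\[
w_J=s_iw_I\,,\qquad \bar\mR_{J^c,J}=\bar R_{i,i+1}\cdot\hat s_i\,\bar\mR_{I^c,I}\,\hat s_i^{-1}\,.
\]
Indeed, relabelling by $s_i$ gives all factors of $\bar\mR_{J^c,J}$ in the correct order, except the new factor $\bar R_{i,i+1}$, which (\ref{order}) allows us to put first. The first formula follows by induction.

Together with (\ref{rules}) it gives $d_I=\sigma_{w_I}d_K\sigma_{w_I}^{-1}$, where $d_K=(K^c,K)\,\bp_K$. For $i\ne k$ the scalar operator $d_K$ is symmetric in $z_i,z_{i+1}$ and does not shift $z_i-z_{i+1}$, so it commutes with $\sigma_i$. Since $ww_I\in w_{w(I)}(S_k\times S_{N-k})$, we get (\ref{cov}).
\end{proof}

\section{Derivation of $R$-matrix identities}\label{sect3}

Expand the commutator in shifts:
\[
[\mD_k,\mD_l]=\sum_{\mu\in\{0,1,2\}^N}C_\mu\,p^\mu\,,\qquad
C_\mu\,p^\mu=\sum_{\substack{|I|=k,\ |J|=l\\ e_I+e_J=\mu}}[d_I,d_J]\,.
\]
As $\eta\ne0$, it vanishes if and only if all the matrix functions $C_\mu$ do. By (\ref{cov}),
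\begin{equation}\label{covC}
\sigma_w\,C_\mu p^\mu\,\sigma_w^{-1}=C_{w\mu}\,p^{w\mu}\,.
\end{equation}
It is therefore enough to find $C_\mu$ for non-increasing $\mu$, that is, for $\mu=(2^a,1^n,0^{N-a-n})$, where the exponents denote multiplicities. Such a $\mu$ occurs only if $2a+n=k+l$ and $a\le\min(k,l)$.

\begin{lemma}\label{lem2}
For such $\mu$ we have $C_\mu=g\,\mF(k-a,n)$, where $\mF$ is written in the variables and tensor components $a+1,\dots,a+n$. The factor $g$ is a nonzero scalar function, equal to $1$ when $n=N$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{dd}
d_I\,d_{I^c}=\mF_I\,p_1\cdots p_N\,.
\end{equation}
The operator $p_1\cdots p_N$ commutes with all functions of the differences $z_i-z_j$. By definition,
\[
d_Kd_{K^c}=(K^c,K)\,\bp_K\,\bR_{K,K^c}\,\bp_{K^c}\,\bar\bR_{K^c,K}=\bR^-_{K,K^c}\,\bR_{K^c,K}\;p_1\cdots p_N\,.
\]
Conjugate by $\sigma_{w_I}$. Since $w_I$ preserves the order in $K$ and in $K^c$, Lemma \ref{lem1} gives
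\[
d_Id_{I^c}=\bar\mR_{I^c,I}\,\bR^-_{I,I^c}\,\bR_{I^c,I}\,\bar\mR_{I^c,I}^{-1}\;p_1\cdots p_N\,.
\]
Substitute $\bR_{I^c,I}=\mR'_{I^c,I}\mR_{I^c,I}$. The product $\mR_{I^c,I}\bar\mR_{I^c,I}^{-1}$ is the scalar that turns the first factor $\bar\mR_{I^c,I}$ into $\mR_{I^c,I}$. This proves (\ref{dd}).

Now let $A$, $B$, $Z$ be the consecutive blocks on which $\mu$ equals $2$, $1$, $0$. The pairs contributing to $C_\mu$ are $I=A\cup X$ and $J=A\cup Y$, where $B=X\sqcup Y$ and $|X|=k-a$. The $R$-matrices in $d_I$ and $d_J$ involve only indices from $B$. Marking by a superscript $B$ the objects built on this block alone, we have
\[
d_I=(Y,A)(Z,A)(Z,X)\,\bp_A\,d^B_X\,,\qquad d_J=(X,A)(Z,A)(Z,Y)\,\bp_A\,d^B_Y\,.
\]
The shift $\bp_A\bp_X$ does not change $(X,A)$ or $(Z,Y)$. Hence, by (\ref{dd}),
\[
d_Id_J=g\,\mF^B_X\,p^\mu\,,\qquad g=(B,A)(Z,B)(Z,A)\prod_{j\in Z,\ i\in A}\phi(z_j-z_i+\eta)\,.
\]
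The function $g$ does not depend on $X$ and $Y$, so likewise $d_Jd_I=g\,\mF^B_Y\,p^\mu$. Subtract and sum over $X$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.} If the identities hold, every $C_\mu$ vanishes by Lemma \ref{lem2} and (\ref{covC}). Conversely, for $0<k<n\le N$ the coefficient of $p_1\cdots p_n$ in $[\mD_k,\mD_{n-k}]$ is $g\,\mF(k,n)$ with $g\neq0$.\hfill$\scriptstyle\blacksquare$

\section{Proof of $R$-matrix identities}\label{sect4}

\paragraph{The strategy of the proof} is to regard $\eta$ as a variable and to show that $\mF(k,N)$ has no poles in it. Let $0<k<N$. By Lemma \ref{lem2}, $\mF(k,N)$ is the coefficient $C_{(1,\dots,1)}$ of $[\mD_k,\mD_{N-k}]$. We compare its pole with that of another coefficient of the same commutator, which vanishes by induction.

A meromorphic function of $(z,\eta)$ is called {\em regular along} a hyperplane if it is holomorphic at a generic point of that hyperplane. Put $\check R(u)=\bar R_{12}(u)P_{12}$, so that $\check R(0)={\rm Id}$ by (\ref{reg}).

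\begin{predl}\label{prop}
For the coefficients of $[\mD_k,\mD_{N-k}]$, the combination
\[
C_{(1,1,1,\dots,1)}+C_{(2,0,1,\dots,1)}\,\check R(-\eta)
\]
is regular along the hyperplane $H=\{z_1-z_2=\eta\}$.
\end{predl}
\begin{proof}
Write $d_J=c_J(z)\,\bp_J$, so that $c_J$ is $(J^c,J)$ times a product of matrices $\bar R$. Every argument of $\phi$ or $\bar R$ below is a linear form in $(z,\eta)$. On $H$, and also on $\{z_1=z_2\}$, such a form is either non-constant or identically zero. Since $\bar R$ is holomorphic at $0$, a pole along either hyperplane can come only from a factor $\phi$ whose argument vanishes there.

Suppose that $2\in J$ and $1\notin J$, and let $J'=s_1(J)$. The relation $\sigma_1d_J=d_{J'}\sigma_1$ from (\ref{cov}) reads
\[
\check R(z_1-z_2)\,c_J(z_2,z_1,z_3,\dots)=c_{J'}(z_1,z_2,z_3,\dots)\,\check R(z_1-z_2-\eta)\,.
\]
Both $c_J$ and $c_{J'}$ have at most a simple pole at $z_1=z_2$. Exchanging $z_1$ and $z_2$ reverses the sign of the residue, and $\check R(0)={\rm Id}$. Therefore
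\begin{equation}\label{pair}
c_J(z)+c_{J'}(z)\,\check R(-\eta)\quad\hbox{is regular along}\quad z_1=z_2\,.
\end{equation}

The coefficients of $p^{(1,1,1,\dots,1)}$ and $p^{(2,0,1,\dots,1)}$ in the product $\mD_k\mD_{N-k}$ are, respectively,
\[
\sum_{|I|=k}c_I(z)\,c_{I^c}(z-\eta e_I)\qquad\hbox{and}\qquad
\sum_{\substack{|I|=k\\ 1\in I,\ 2\notin I}}c_I(z)\,c_{s_1(I^c)}(z-\eta e_I)\,.
\]
Each $c_I(z)$ is regular along $H$. The factors $\phi$ in $c_{I^c}(z-\eta e_I)$ are $\phi(z_i-z_j-\eta)$ with $i\in I$, $j\notin I$. So a term of the first sum is regular along $H$ unless $1\in I$ and $2\notin I$. For each such $I$ the substitution $z\to z-\eta e_I$ takes $H$ to $\{z_1=z_2\}$, and (\ref{pair}) applies with $J=I^c$. Thus the first sum plus the second sum times $\check R(-\eta)$ is regular along $H$. The same holds for $\mD_{N-k}\mD_k$, and we subtract.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th2}.} We use induction on $N$. The cases $k=0,N$ are trivial, and they cover $N\le1$. Let $0<k<N$ and $\mF=\mF(k,N)$. By Lemma \ref{lem2} and the induction hypothesis,
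\[
C_{(2,1,\dots,1,0)}=g\,\mF(k-1,N-2)=0\,.
\]
Then $C_{(2,0,1,\dots,1)}=0$ by (\ref{covC}), and Proposition \ref{prop} shows that $\mF$ is regular along $H$.

By (\ref{F}), the only possible poles of $\mF$ that involve $\eta$ lie on the hyperplanes $z_a-z_b-\eta=\om$ with $a\neq b$ and $\om\in\Gamma$. These are reduced to $H$ by the two symmetries
\begin{equation}\label{twosym}
\mF\big|_{z_1\to z_1+\om}=U_1^{-1}\mF\,U_1\,,\qquad \mF=G_w\,(\hat w\mF\hat w^{-1})\,G_w^{-1}\,,
\end{equation}
where $U_1$ is $U_\om$ acting in the first component. The second is (\ref{covC}) for $\mu=(1,\dots,1)$. For the first, (\ref{per}) shows that the shift conjugates both $R_{1j}$ and $R_{j1}$ by $U_1$ and multiplies them by mutually inverse scalars, and likewise for $R^-$. The scalars cancel, because $\mF_I$ contains exactly one factor $R^-_{ij}$ and one factor $R_{ji}$ for each $i\in I$, $j\notin I$.

The first symmetry gives regularity along $z_1-z_2-\eta=\om$. The second replaces $(1,2)$ by any pair $(a,b)$, since $G_w^{\pm1}$ does not depend on $\eta$. Hence, for generic $z$, the function $\mF$ is entire in $\eta$.

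Each term of $\mF$ has $k(N-k)$ factors $R^-$, so (\ref{per}) gives
\[
\mF(\eta+M)=\mF(\eta)\,,\qquad \mF(\eta+M\tau)=e^{2\pi\imath k(N-k)\hbar}\,\mF(\eta)\,.
\]
For real $\hbar$ it follows that $\mF$ is bounded in $\eta$, and therefore constant. At $\eta=0$ the relations (\ref{rules}) give
\[
\mF_I=\mR_{I^c,I}\,\mR'_{I,I^c}\cdot\mR_{I,I^c}\,\mR'_{I^c,I}=(I,I^c)(I^c,I)\,{\rm Id}=\mF_{I^c}\,,
\]
so the constant is zero. As $\mF$ is holomorphic in $\hbar\in\mC\setminus\Gamma$, it vanishes for all such $\hbar$. This completes the induction. Commutativity now follows from Theorem \ref{th1}.\hfill$\scriptstyle\blacksquare$

\section{Applications and discussion}\label{sect5}

\subsubsection*{Trigonometric and rational $R$-matrices.}
Take $\Gamma=\mZ$ and $\phi(u)=\pi\cot\pi u+\pi\cot\pi\hbar$, or $\Gamma=\{0\}$ and $\phi(u)=1/u+1/\hbar$. Suppose that $R(u)$ satisfies (\ref{QYB})--(\ref{reg}), is $\Gamma$-periodic, has poles only in $\Gamma$, and is bounded outside every $\varepsilon$-neighbourhood of $\Gamma$. The argument of Section \ref{sect4}, with $U=1$, shows that $\mF$ is entire in $\eta$. It is bounded by the maximum principle and vanishes at $\eta=0$, so it is zero. This covers Yang's $R$-matrix and the XXZ $R$-matrix of $U_q(\widehat{\rm gl}_M)$ in its $1$-periodic gauge (compare \cite{MZ2}), with no passage to a limit.

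\subsubsection*{The associative Yang-Baxter equation.}
It is conjectured in \cite{MZ} that the identities hold for every unitary solution of both the quantum and the associative Yang-Baxter equations. Our argument uses the analytic properties of $R(u)$ in place of the associative equation, and it does not decide this conjecture.

\section{Appendix: elliptic functions and elliptic $R$-matrix}
\def\theequation{A.\arabic{equation}}

Let $\vth(u)$ be the odd Jacobi theta function with simple zeros at the points of $\Gamma$. The Kronecker function is
\begin{equation}\label{kron}
\phi(u,v)=\frac{\vth'(0)\,\vth(u+v)}{\vth(u)\,\vth(v)}\,.
\end{equation}
For $v\notin\Gamma$ it has simple poles at $u\in\Gamma$, with residue $1$ at $u=0$, and
\begin{equation}\label{phiper}
\phi(u+1,v)=\phi(u,v)\,,\qquad \phi(u+\tau,v)=e^{-2\pi\imath v}\phi(u,v)\,.
\end{equation}
Let $Q_{ab}=e^{2\pi\imath a/M}\delta_{ab}$ and $\Lambda_{ab}=\delta_{a+1,b}$, with indices modulo $M$. Then $Q^M=\Lambda^M=1$ and $\Lambda Q=e^{2\pi\imath/M}Q\Lambda$. With $T_\alpha=Q^{\alpha_1}\Lambda^{\alpha_2}$, the Baxter-Belavin $R$-matrix in the normalization of \cite{MZ} is
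\begin{equation}\label{BB}
R(u)=\frac1M\sum_{\alpha_1,\alpha_2=0}^{M-1}e^{2\pi\imath\alpha_2u/M}\,
\phi\Big(u,\frac{\hbar+\alpha_1+\alpha_2\tau}{M}\Big)\,T_\alpha\otimes T_\alpha^{-1}\,.
\end{equation}
Its poles in $u$ are simple and lie in $\Gamma$. The residue at $u=0$ is $\frac1M\sum_\alpha T_\alpha\otimes T_\alpha^{-1}=P_{12}$, which gives (\ref{reg}).

By (\ref{phiper}), the shifts $u\to u+1$ and $u\to u+\tau$ multiply the coefficient of $T_\alpha\otimes T_\alpha^{-1}$ by $e^{2\pi\imath\alpha_2/M}$ and $e^{-2\pi\imath(\hbar+\alpha_1)/M}$ respectively. On the other hand,
\[
Q^{-1}T_\alpha Q=e^{2\pi\imath\alpha_2/M}T_\alpha\,,\qquad \Lambda^{-1}T_\alpha\Lambda=e^{-2\pi\imath\alpha_1/M}T_\alpha\,.
\]
Both parts of (\ref{per}) follow, with $U_\om=Q^{m_1}\Lambda^{m_2}$.

\end{document}
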